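\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\D{\mathcal{D}}
\def\F{\mathcal{F}}

\title{A coin-tossing proof that the Dirichlet curve decreases in convex order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}
Let $\alpha$ be a probability on $\R^d$ with a mean, and let $\mu(t\alpha)$ be the law of the barycenter of a Dirichlet random probability with parameter $t\alpha$. Letac and Piccioni proved that $\mu(t\alpha)$ decreases in the convex order as $t$ grows. We derive this theorem directly from the stick-breaking series which defines $\mu(t\alpha)$. If $s<t$, each fraction broken off the stick at intensity $t$ is a fraction at intensity $s$ multiplied by an independent factor $V\in(0,1)$. Replace each $V$ by a coin which is $1$ with probability $V$ and $0$ otherwise. The new series has law $\mu(s\alpha)$, and its average over the coins is the original series. Jensen's inequality ends the proof.

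\vspace{4mm}\noindent
\textsc{Keywords:} Dirichlet mean, stick breaking, convex order, martingale coupling.

\vspace{2mm}\noindent
\textsc{MSC2020 classification:} 60G57, 60E15.
\end{abstract}

\section{Introduction}
For $a,b>0$ let $\beta(a,b)$ be the probability on $(0,1)$ with density proportional to $y^{a-1}(1-y)^{b-1}$. Its moment of order $k$ is $(a)_k/(a+b)_k$, where $(a)_k=a(a+1)\cdots(a+k-1)$.

Fix a probability $\alpha$ on $\R^d$ such that $\int_{\R^d}\|x\|\alpha(dx)<\infty$, and let $B_1,B_2,\ldots$ be independent with law $\alpha$. To a random sequence $(Z_n)$ in $[0,1]$, independent of $(B_n)$, we attach the stick-breaking series
\begin{equation}\label{SB}
\sum_{n=1}^{\infty}B_n\,Z_n\prod_{k<n}(1-Z_k).
\end{equation}
The coefficients of $B_1,\ldots,B_N$ are nonnegative and add up to $1-\prod_{k\leq N}(1-Z_k)\leq 1$. Hence the expected norms of the terms have a sum at most $\E\|B_1\|$, and (\ref{SB}) converges almost surely and in $L^1$.

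When the $Z_n$ are independent with law $\beta(1,t)$, the law of (\ref{SB}) is denoted by $\mu(t\alpha)$. This is the definition used by Letac and Piccioni (2014), who call $t\mapsto\mu(t\alpha)$ the Dirichlet curve of $\alpha$. The name is explained by a theorem of Sethuraman (1994): the random probability $P_t=\sum_nZ_n\prod_{k<n}(1-Z_k)\,\delta_{B_n}$, whose barycenter is (\ref{SB}), is the Dirichlet process of Ferguson (1973). This means that its masses on a measurable partition $(A_0,\ldots,A_m)$ follow the Dirichlet law $\D(t\alpha(A_0),\ldots,t\alpha(A_m))$.

A convex function $\psi$ on $\R^d$ has an affine minorant, so its integral with respect to a probability with a mean is well defined in $(-\infty,+\infty]$. For two such probabilities, the convex order $\nu\prec\mu$ means that $\int\psi\,d\nu\leq\int\psi\,d\mu$ for every convex $\psi$. The following result is Theorem 1.1 of Letac and Piccioni (2014), published as Theorem 1.2 of Letac and Piccioni (2018).

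\vspace{4mm}\noindent\textbf{Theorem 1.1:} Let $\alpha$ be a probability on $\R^d$ with $\int_{\R^d}\|x\|\alpha(dx)<\infty$ and let $0<s\leq t$. Then $\mu(t\alpha)\prec\mu(s\alpha)$: every convex function $\psi$ on $\R^d$ satisfies
$$\int_{\R^d}\psi(x)\,\mu(t\alpha)(dx)\leq\int_{\R^d}\psi(x)\,\mu(s\alpha)(dx).$$

\vspace{2mm}\noindent The purpose of this note is to prove it by exhibiting two series of the form (\ref{SB}), one of which is a conditional expectation of the other. Section 2 compares this argument with the earlier ones. Section 3 contains the whole proof and does not depend on Section 2. In Section 4 the same two series settle the case of equality.

\section{Comments and examples}
\textsc{Comments:}
\begin{enumerate}
\item Letac and Piccioni (2014) obtain $\beta(b,b)\prec\beta(a,a)$ for $a<b$ from hypergeometric identities, and turn this into a martingale coupling by the existence theorem of Strassen (1965). They multiply such couplings along a binary tree in order to compare finite Dirichlet averages. They then pass to the limit, which they identify by the formula of Cifarelli and Regazzini (1990).

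\item The simplest earlier proof known to us is that of Pitman (2018, Proposition 16 and Corollary 17), stated for $d=1$. It has two ingredients. One is a general comparison theorem: refining the weights of an average of iid variables lowers this average in the convex order. The other is a joint construction of the Dirichlet weights in which they are refined as $t$ grows. Such a construction comes from representing the cut points of the stick as a Poisson process; see Gnedin and Pitman (2007).

\item The proof below needs no auxiliary comparison theorem, no approximation, and no representation of $\mu(t\alpha)$ other than its definition. The only fact about particular laws which it uses is the cancellation (\ref{MO}). It also writes down a pair $X\sim\mu(t\alpha)$, $X'\sim\mu(s\alpha)$ with $\E(X'|X)=X$. The difficulty of making such a coupling explicit is pointed out in Section 2 of Letac and Piccioni (2014). We do not claim a closed formula for the conditional law of $X'$ given $X$.

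\item The tools themselves are old. The product formula for beta variables in the first step is classical. So is the replacement of a variable in $[0,1]$ by a coin with the same mean; see for instance Hoeffding (1963). Taking the conditional expectation of a product factor by factor is the device which Letac and Piccioni apply to their binary tree. What we have not found elsewhere is the use of these tools on (\ref{SB}), where a null fraction simply drops out of the series.
\end{enumerate}

\noindent\textsc{Examples:}
\begin{enumerate}
\item If $\alpha$ gives masses $p_0,\ldots,p_m>0$ to the vectors of the canonical basis of $\R^{m+1}$, then $(X,X')$ is a martingale coupling of $\D(tp_0,\ldots,tp_m)$ and $\D(sp_0,\ldots,sp_m)$.

\item Coin tossing does not amount to refining the weights. The second and third steps below apply unchanged to the constants $Y_n=5/6$ and $V_n=4/5$. They show that $\sum_n2\cdot3^{-n}B_n$ is smaller in the convex order than $\sum_n5\cdot6^{-n}B_n$. However, the weights $2\cdot3^{-n}$ do not refine the weights $5\cdot 6^{-n}$: their subsums form the triadic Cantor set, which does not contain $5/6$.
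\end{enumerate}

\section{Proof of Theorem 1.1}
We may assume $s<t$. Take mutually independent random variables
$$B_n\sim\alpha,\qquad Y_n\sim\beta(1,s),\qquad V_n\sim\beta(s+1,t-s),\qquad U_n\ \hbox{uniform on }(0,1)$$
for $n\geq1$. Define the coins $\epsilon_n=\mathbf{1}_{\{U_n\leq V_n\}}$ and the two series
\begin{equation}\label{XX}
X=\sum_{n=1}^{\infty}B_n\,V_nY_n\prod_{k<n}(1-V_kY_k),\qquad
X'=\sum_{n=1}^{\infty}B_n\,\epsilon_nY_n\prod_{k<n}(1-\epsilon_kY_k).
\end{equation}
Both have the form (\ref{SB}), so they converge almost surely and in $L^1$.

\vspace{4mm}\noindent\textsc{First step:} $X\sim\mu(t\alpha)$. For every integer $k\geq1$,
\begin{equation}\label{MO}
\E\left((V_nY_n)^k\right)=\frac{(s+1)_k}{(t+1)_k}\cdot\frac{(1)_k}{(s+1)_k}=\frac{(1)_k}{(t+1)_k}.
\end{equation}
Moments determine a law on $[0,1]$, so the independent variables $V_nY_n$ have law $\beta(1,t)$.

\vspace{4mm}\noindent\textsc{Second step:} $X'\sim\mu(s\alpha)$. The coins are iid with $\Pr(\epsilon_n=1)=\E(V_1)>0$. Almost surely, the indices where $\epsilon_n=1$ therefore form an infinite sequence $n_1<n_2<\cdots$. Any other index contributes a term $0$ to the sum and a factor $1$ to the products, whence
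$$X'=\sum_{j=1}^{\infty}B_{n_j}Y_{n_j}\prod_{i<j}(1-Y_{n_i}).$$
The coins are independent of the sequences $(B_n)$ and $(Y_n)$. Given the coins, this is thus the series which defines $\mu(s\alpha)$.

\vspace{4mm}\noindent\textsc{Third step:} averaging over the coins. Let $\F$ be the $\sigma$-field generated by all the $B_n$, $Y_n$ and $V_n$. Given $\F$, the coins $\epsilon_n$ are independent with means $V_n$, so that
$$\E\Big(B_n\,\epsilon_nY_n\prod_{k<n}(1-\epsilon_kY_k)\,\Big|\,\F\Big)=B_n\,V_nY_n\prod_{k<n}(1-V_kY_k).$$
Summing over $n$ in $L^1$ gives $\E(X'|\F)=X$. By Jensen's inequality $\psi(X)\leq\E(\psi(X')|\F)$, and therefore $\E(\psi(X))\leq\E(\psi(X'))$ in $(-\infty,+\infty]$. $\square$

\section{The case of equality}
The next statement is contained in Corollary 6.5 of Letac and Piccioni (2014), where it is reached through differential equations for Stieltjes transforms. It can be read from (\ref{XX}).

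\vspace{4mm}\noindent\textbf{Corollary 4.1:} Let $\alpha$ have a mean. If $\mu(s\alpha)=\mu(t\alpha)$ for some $0<s<t$, then $\alpha$ is a Dirac mass.

\vspace{4mm}\noindent\textbf{Proof:} The function $\psi(x)=(1+\|x\|^2)^{1/2}$ is strictly convex and has a bounded gradient. The integrable variable
$$\psi(X')-\psi(X)-\langle\nabla\psi(X),X'-X\rangle$$
is nonnegative and vanishes only when $X'=X$. Its expectation is zero, because $X$ and $X'$ have the same law and $\E(X'|\F)=X$. Hence $X'=X$ almost surely. Now (\ref{XX}) gives $X'-X=(\epsilon_1-V_1)Y_1B_1+R$, where $(\epsilon_1,V_1,Y_1,R)$ is independent of $B_1$ and $(\epsilon_1-V_1)Y_1\neq0$ almost surely. Thus $B_1=-R/((\epsilon_1-V_1)Y_1)$ is independent of itself, and so it is almost surely constant. $\square$

\section{References}
\begin{enumerate}
\item \textsc{Cifarelli, D.M. and Regazzini, E.} (1990) `Distribution functions of means of a Dirichlet process.' \textit{Ann. Statist.} \textbf{18}, 429--442.

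\item \textsc{Ferguson, T.S.} (1973) `A Bayesian analysis of some nonparametric problems.' \textit{Ann. Statist.} \textbf{1}, 209--230.

\item \textsc{Gnedin, A. and Pitman, J.} (2007) `Poisson representation of a Ewens fragmentation process.' \textit{Combin. Probab. Comput.} \textbf{16}, 819--827.

\item \textsc{Hoeffding, W.} (1963) `Probability inequalities for sums of bounded random variables.' \textit{J. Amer. Statist. Assoc.} \textbf{58}, 13--30.

\item \textsc{Letac, G. and Piccioni, M.} (2014) `The Dirichlet curve of a probability in $\R^d$.' arXiv:1405.4744.

\item \textsc{Letac, G. and Piccioni, M.} (2018) `Dirichlet curves, convex order and Cauchy distribution.' \textit{Bernoulli} \textbf{24}, 1--29.

\item \textsc{Pitman, J.} (2018) `Random weighted averages, partition structures and generalized arcsine laws.' arXiv:1804.07896.

\item \textsc{Sethuraman, J.} (1994) `A constructive definition of Dirichlet priors.' \textit{Statist. Sinica} \textbf{4}, 639--650.

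\item \textsc{Strassen, V.} (1965) `The existence of probability measures with given marginals.' \textit{Ann. Math. Statist.} \textbf{36}, 423--439.
\end{enumerate}

\end{document}
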